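\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bx}{\mathbf{x}}
\begin{document}
\title{A Quantum Limit on the Loss of Gravity--Induced Interference under Continuous Measurement.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Colella, Overhauser, and Werner interferometer whose vertical coordinate is continuously monitored has been proposed as a test of the restricted path integral formalism. We solve this problem for an arbitrary weight functional and an arbitrary wave packet, and determine how much interference the monitoring can destroy when the counts are sorted by the measurement output. The answer is set by the classical action $S$ of the separation between the beams. For real Gaussian packets and weight functionals, with any time dependence or correlations, the infimum of the visibility is exactly $e^{-S/4\hbar}$, and adaptive resolution does not lower it. For non--Gaussian ones with Gaussian tails and uncertainty product $\mu\hbar/2$, the visibility is at least $e^{-5\mu S/\hbar}$, and the order $\mu S/\hbar$ is optimal. At constant resolution in a homogeneous field every packet has visibility at least $e^{-S/2\hbar}$, again with the best constant, and the visibility returns to one as the measurement becomes infinitely sharp. We also obtain in closed form the gravitational phase at fixed output, which changes sign as the resolution is varied.
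\end{abstract}

\section{Introduction.}

The trajectory of a falling body does not depend on its mass, but the phase of a falling matter wave depends on $m/\hbar$. Colella, Overhauser, and Werner (COW) observed this phase by sending neutrons along two paths at different heights \cite{cow}.

We may ask what becomes of the effect if the height is recorded during the flight. In the Restricted Path Integral Formalism (RPIF) \cite{mensky}, the amplitude for an output $c(t)$ is a Feynman integral in which each path $z(t)$ carries a weight $\omega_c[z]$. Camacho \cite{cam1} applied RPIF to the COW experiment with
\begin{equation}\label{weight}
\omega_c[z]\propto\exp\Bigl\{-\frac{2}{T\Delta^2}\int_0^T[z(t)-c(t)]^2dt\Bigr\},
\end{equation}
where $T$ is the duration and $\Delta$ the measuring error. For a point source and prescribed outputs he found that the phase of the interference term depends on the errors, and he later included the gravity gradient \cite{cam2}. These works do not determine the contrast of the fringes, so they leave open whether any fringes survive to be tested.

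If the output is discarded, the answer is the familiar law of position decoherence \cite{joos}. For beams separated by $D(t)$ the contrast is
\begin{equation}\label{raw}
V_0=\exp\Bigl\{-\frac{1}{T\Delta^2}\int_0^TD^2dt\Bigr\},
\end{equation}
which vanishes as $\Delta\to0$. A general phase--space method for Gaussian problems of this kind was given recently in \cite{bbs}. If the output is kept, the counts can be sorted, as in a quantum eraser \cite{eraser}. Coherence has been recovered in this way from records that carry no information about the interfering alternatives \cite{undo}. A record of the height does carry such information, and we need to know how much.

This question is related to the standard quantum limit for detecting a force \cite{bk,caves85}. Verstraete, Doherty, and Mabuchi \cite{vdm} showed that a time--dependent resolution lowers the usual expression of that limit, and pointed to adaptive schemes as a further possibility. Meters with correlated noises can evade the limit \cite{yuen,khalili}. The bounds of Tsang and Nair \cite{tn} hold for every readout, but they involve the position fluctuations of the particle, which grow with the strength of the measurement.

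In this work we will bound the loss of visibility independently of the strength and of the number of the measurements. Sections 2 and 3 give the interference term for every weight functional. Section 4 contains the main results, the exact infimum (\ref{floor}) for real Gaussian weights and the bound (\ref{general}) for non--Gaussian ones. Section 5 treats the weight (\ref{weight}) for all wave packets and leads to (\ref{allpackets}). To our knowledge these three bounds are new. The classical tools that they use are credited where they appear.

\section{Monitored Gravity--Induced Interference.}

Let a particle be split into two beams $j=1,2$ of equal amplitude, which move during $0\le t\le T$ with the Lagrangians
\begin{equation}\label{lag}
L_j=\frac m2(\dot z^2+\Gamma z^2)-mgf(t)z+F_j(t)z .
\end{equation}
The function $f$ allows for an accelerated frame, as in \cite{cam1}, and $\Gamma\ge0$ is the gravity gradient, as in \cite{cam2}. The forces $F_j$ form the loop, and include the kicks of the beam splitters and mirrors. Both beams start from the same packet $\psi(z_0)$, whose size is not restricted.

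Let $x_j(t)$ be the classical solution that is at rest at the origin before the first kick, and $\xi(t)$ the corresponding solution without $F_j$. The separation $D=x_1-x_2$ does not depend on $g$, and $D(0)=0$. We assume that the loop is closed, i.e., $D(T)=0$ and the two velocities agree after the last kick. We define
\begin{equation}\label{action}
S[u]=\frac m2\int_0^T(\dot u^2+\Gamma u^2)dt,\qquad S=S[D].
\end{equation}

In order to have normalized probabilities we realize the weight functional by pointers, following Caves and Milburn \cite{cm}. Take any times $0<t_1<\dots<t_n<t_{n+1}=T$, and $n$ pointers with coordinates $Q_k$, momenta $P_k$, and any normalized joint wave function $w$. At time $t_k$ the unitary operator $\exp(-izP_k/\hbar)$ displaces the $k$th pointer by $z$. If the pointers are read with results $c_k$, the weight is
\begin{equation}
\omega_c[z]=w\bigl(c_1-z(t_1),\dots,c_n-z(t_n)\bigr).
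\end{equation}
Expression (\ref{weight}) is the limit $n\to\infty$ of independent real Gaussian pointers of variance $T\Delta^2/8\epsilon$, acting at intervals $\epsilon=T/(n+1)$.

One run gives the outcome $\by=(c_1,\dots,c_n,z)$, where $z$ is the detection point at time $T$. Its amplitude in beam $j$ is
\begin{equation}\label{amp}
\Psi_j(\by)=\int dz_0\,\psi(z_0)\int_{z_0}^{z}d[z]\,\omega_c[z]\,e^{i{\cal A}_j[z]/\hbar},
\end{equation}
with ${\cal A}_j=\int L_j\,dt$. This is a finite product of oscillator propagators, and $\int|\Psi_j|^2d\by=1$ by unitarity.

With a phase shifter $\chi$, the probability densities at the two exits are $\frac14|\Psi_1\pm e^{i\chi}\Psi_2|^2$. The interference term and the visibility are
\begin{equation}\label{vis}
I(\by)=\Psi_2^*(\by)\Psi_1(\by),\qquad V=\int|I(\by)|\,d\by .
\end{equation}
Thus $V$ is the contrast of the fringe found at a given outcome, averaged with the probability of that outcome. It is obtained by sorting the counts and aligning their fringes, without discarding any and without feedback. For a mixed initial state $I$ is averaged over the mixture.

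\section{Interference Terms.}

Denote by $\Psi_0$ the amplitude (\ref{amp}) for $g=0$ and $F_j=0$, and let $\bx_j$ and $\bD$ be the vectors of the values of $x_j$ and $D$ at $t_1,\dots,t_{n+1}$. We make the usual substitution $z=x_j+z'$ \cite{storey}. Since the action is quadratic, it becomes the unforced action of $z'$ plus ${\cal A}_j[x_j]+m\dot x_j(T^+)z'(T)$. Hence
\begin{equation}\label{shift}
\Psi_j(\by)=e^{i\{{\cal A}_j[x_j]+m\dot x_j(T^+)[z-x_j(T)]\}/\hbar}\,\Psi_0(\by-\bx_j).
\end{equation}
For a closed loop the terms in $z$ cancel between the beams, and
\begin{equation}\label{inter}
I(\by)=e^{i\varphi}\,\Psi_0^*(\by-\bx_2)\Psi_0(\by-\bx_1),\qquad
\varphi=\varphi_0-\frac{mg}{\hbar}\int_0^TfD\,dt .
\end{equation}
Here $\varphi_0$ does not depend on $g$. This follows by differentiating the two stationary actions with respect to $g$, the boundary terms being equal. Whatever the weight functional, gravity enters only through the COW phase and through the displacement of the output by the free fall $\xi$.

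At this point we can compare with \cite{cam1,cam2}, where $F_j=0$ and each beam has its own device, with outputs $a,b$ and errors $\Delta a,\Delta b$. Expression (\ref{shift}) applies to each beam separately. It shows that those cross terms depend on $gf$ only through $a-\xi$, $b-\xi$, and $z-\xi(T)$. If both devices respond to the position of the particle in either beam, they merge into one with $\Delta^{-2}=\Delta a^{-2}+\Delta b^{-2}$, and all that follows applies. If each device responds to one beam only, then it senses the label $j$ itself. Placing its idle reading far from the beam then removes the fringes for any loop, so no lower bound is possible. We consider only devices that respond to position.

Let us now find the Fourier transform of $I$. To each vector $\bl=(\lambda_1,\dots,\lambda_{n+1})$ we associate the continuous path $u(t)$ that solves $\ddot u=\Gamma u$ between the measurements and satisfies
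\begin{equation}
u(T)=0,\qquad \lambda_{n+1}=\frac m\hbar\dot u(T),\qquad
\lambda_k=-\frac m\hbar\bigl[\dot u(t_k^+)-\dot u(t_k^-)\bigr]\quad(k\le n).
\end{equation}
Integration backwards from $T$ shows that this correspondence is one to one. For any path $z$, integration by parts gives
\begin{align}
\sum_{k=1}^{n+1}\lambda_kz(t_k)
&=\frac m\hbar\Bigl[\dot u(0)z(0)+\int_0^T(\dot u\dot z+\Gamma uz)dt\Bigr]\label{green1}\\
&=\frac m\hbar\Bigl[\dot u(0)z(0)-u(0)\dot z(0)-\int_0^Tu(\ddot z-\Gamma z)dt\Bigr].\label{green2}
\end{align}

In the unforced problem the Heisenberg operators of the outcome are $Y_k=Q_k+z(t_k)$ and $Y_{n+1}=z(T)$. The $P_k$ are conserved, and $m(\ddot z-\Gamma z)=-\sum_kP_k\delta(t-t_k)$. Therefore (\ref{green2}) gives $\bl\cdot\mathbf Y=A+B$, where
\begin{equation}\label{AB}
A=\frac m\hbar\dot u(0)z_0+\sum_{k\le n}\lambda_kQ_k,\qquad
B=\frac1\hbar\Bigl[-u(0)p_0+\sum_{k\le n}u(t_k)P_k\Bigr].
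\end{equation}
The translation of $\by$ by $\bD$ is generated by $\sum_kD(t_k)P_k/\hbar$, so we introduce
\begin{equation}\label{X}
X_u=A+B-\frac1\hbar\sum_{k\le n}D(t_k)P_k .
\end{equation}
With $\bar\bx=(\bx_1+\bx_2)/2$, expression (\ref{inter}) and the Weyl relations yield
$\int e^{i\bl\cdot\by}I\,d\by=e^{i\varphi+i\bl\cdot\bar\bx}\langle e^{iX_u}\rangle$,
the average being taken in the initial state $\Phi=\psi w$. The part of $\bl\cdot\bar\bx$ that contains $g$ comes from $\xi$, and by (\ref{green2}) it equals $(mg/\hbar)\int fu\,dt$. We conclude that
\begin{equation}\label{master}
C[u]\equiv\int e^{i\bl\cdot\by}I(\by)\,d\by
=\exp\Bigl\{i\varphi_u-\frac{img}{\hbar}\int_0^Tf(D-u)\,dt\Bigr\}\,\chi_\psi\,\chi_w ,
\end{equation}
where $\varphi_u$ is independent of $g$, and
\begin{align}
\chi_\psi&=\bigl\langle\exp\{i[m\dot u(0)z_0-u(0)p_0]/\hbar\}\bigr\rangle_\psi,\\
\chi_w&=\Bigl\langle\exp\Bigl\{i\sum_{k\le n}\bigl[\lambda_kQ_k-(D-u)(t_k)P_k/\hbar\bigr]\Bigr\}\Bigr\rangle_w .
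\end{align}

This determines the interference term for every packet and every weight functional. It says that multiplying each count by $e^{i\bl\cdot\by}$ acts like a force between the beams, which changes their separation from $D$ to $D-u$. Clearly $V\ge|C[u]|$ for all $u$, and $u=0$ corresponds to discarding the output.

\section{Visibility Bounds.}

Suppose first that $\Phi$ is a Gaussian, real or complex. Then $\Psi_0$ is Gaussian too. Let $K$ be the covariance matrix of $|\Psi_0|^2$, and $\Theta$ the quadratic phase of $\Psi_0$. We have
\[
\Psi_0^*(\by+\bD/2)\Psi_0(\by-\bD/2)=e^{-\bD^TK^{-1}\bD/8}\,|\Psi_0(\by)|^2\,e^{-i\bD\cdot\nabla\Theta(\by)} .
\]
The last exponent is affine in $\by$, so one vector $\bl_*$, with path $u_*$, cancels its variation. Hence
\begin{gather}
I(\by)=C[u_*]\,e^{-i\bl_*\cdot\by}\,|\Psi_0(\by-\bar\bx)|^2,\label{local}\\
V=\max_u|C[u]|=\exp\bigl(-\tfrac12\min_u\Var X_u\bigr)=\exp\bigl(-\tfrac18\bD^TK^{-1}\bD\bigr).\label{gauss}
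\end{gather}

Now let $\Phi$ be a real Gaussian, up to a linear phase. This is the natural extension of (\ref{weight}), and it allows any time dependence of the resolution and any correlations between the pointers. The operator $A$ contains only positions and $B$ only momenta, so their symmetrized covariance vanishes. Putting $z=u$ in (\ref{green1}) we find $[A,B]=2iS[u]/\hbar$. Therefore
\begin{equation}\label{sql}
\bl^TK\bl=\Var A+\Var B\ge|[A,B]|=2S[u]/\hbar .
\end{equation}
This step is a many--time form of the uncertainty argument for the standard quantum limit \cite{bk,caves85}. Putting $z=D$ in (\ref{green1}) and using the Schwarz inequality, we have $(\bl\cdot\bD)^2\le4S[u]S/\hbar^2$. It follows that
\begin{equation}\label{cm}
\bD^TK^{-1}\bD=\max_{\bl\ne0}\frac{(\bl\cdot\bD)^2}{\bl^TK\bl}\le\frac{2S}{\hbar},
\end{equation}
and so $V\ge e^{-S/4\hbar}$.

For every loop this bound can be approached. Choose $u$ equal to $D$ at $t=0$ and at all the $t_k$. Then $\bl\cdot\bD=2S[u]/\hbar$, which we may assume positive. Let $\bl'$ and $\bD'$ denote the first $n$ components. Take for the covariance of the pointers a positive matrix $N$ with $N\bl'=\bD'/2$. An example is $\bD'\bD'^T/(2\bl\cdot\bD)$ plus a positive multiple of the projector orthogonal to $\bl'$. The pointer momenta have covariance $\hbar^2N^{-1}/4$. When the width of the packet tends to zero, both $\Var A$ and $\Var B$ tend to $\bl\cdot\bD/2$, and the quotient in (\ref{cm}) tends to $2S[u]/\hbar$. Finally, $S[u]\to S$ as the times become dense.

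We have proved that, over all real Gaussian packets and weight functionals,
\begin{equation}\label{floor}
\boxed{\ \inf V=\exp(-S/4\hbar).\ }
\end{equation}

The infimum is not lowered if the pointers are independent and each width is chosen from the earlier readings. To see this, first fix the widths and write $|\Psi_j|^2$ as the product of the conditional densities of $y_k$ given the earlier components. In the two beams these are Gaussians with a common variance $s_k^2$, whose means differ by a number $\delta_k$. Moreover $\sum_k\delta_k^2/s_k^2=\bD^TK^{-1}\bD$. The $k$th factor involves only the first $k$ widths, so the same product holds when the widths are adapted. The geometric mean of the two $k$th factors is $e^{-\delta_k^2/8s_k^2}$ times a normalized density. Thus $V$ is an average of $\exp(-\sum_k\delta_k^2/8s_k^2)$ over sequences of widths, each of which obeys (\ref{cm}).

Let us remark that (\ref{cm}) does not use the closure of the loop. For $\Gamma=0$ and $D=t^2/2m$ its left side is the Fisher information about a constant force. Hence, starting from a real Gaussian packet, no schedule of resolutions, adaptive or not, gives an unbiased estimate with variance below $3\hbar m/T^3$. This is a limit of the kind called for in \cite{vdm}.

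\bigskip

We now drop the assumptions that $\Phi$ is Gaussian and real. Let $\mathbf R=(z_0,Q_1,\dots,Q_n)$ and $\boldsymbol\Pi=(p_0,P_1,\dots,P_n)$, with their mean values subtracted. Suppose that for some positive matrix $N$, some number $\mu$, and all real vectors $\mathbf a$,
\begin{equation}\label{tails}
\langle e^{\mathbf a\cdot\mathbf R}\rangle\le e^{\mu\,\mathbf a^TN\mathbf a/2},\qquad
\langle e^{\mathbf a\cdot\boldsymbol\Pi}\rangle\le e^{\mu\hbar^2\mathbf a^TN^{-1}\mathbf a/8}.
\end{equation}
Then $\mu\hbar/2$ is an uncertainty product, and real Gaussians have $\mu=1$. Every pure state with Gaussian tails in position and momentum satisfies (\ref{tails}) for some $\mu$. An example is a Heaviside corridor whose edges are smoothed by a Gaussian. For independent pointers $\mu$ may be taken as the largest of the values for the packet and for the single pointers, so it does not grow with $n$. We will show that (\ref{tails}) implies
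\begin{equation}\label{general}
\boxed{\ V\ge\exp(-5\mu S/\hbar).\ }
\end{equation}
The bound $V\ge|C[u]|$ is not enough here, because $\chi_w$ may vanish. We use analyticity instead.

The derivation of (\ref{gauss}) and (\ref{cm}) did not use that $\Phi$ is a product, so we may apply it to the real Gaussian of covariance $N$. It provides a path $u$ such that $X=X_u-\langle X_u\rangle=\mathbf a\cdot\mathbf R+\mathbf b\cdot\boldsymbol\Pi$ has
\[
\mathbf a^TN\mathbf a+\tfrac14\hbar^2\,\mathbf b^TN^{-1}\mathbf b\le S/2\hbar .
\]
For real $t$ and a real constant $\kappa$, we have in the actual state
\[
\langle e^{itX}\rangle=e^{i\kappa t^2}\langle e^{-it\mathbf a\cdot\mathbf R}\Phi\,|\,e^{it\mathbf b\cdot\boldsymbol\Pi}\Phi\rangle .
\]
By (\ref{tails}) the right side extends to an entire function of $t$. At imaginary $t$ the Schwarz inequality gives, for all real $\theta$,
\begin{equation}\label{subg}
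\langle e^{\theta X}\rangle\le\langle e^{2\theta\mathbf a\cdot\mathbf R}\rangle^{1/2}\langle e^{2\theta\mathbf b\cdot\boldsymbol\Pi}\rangle^{1/2}\le e^{\sigma^2\theta^2/2},\qquad\sigma^2=\mu S/\hbar .
\end{equation}

If $\bD=0$ then $V=1$. Otherwise write $\by=r\bD+\by_\perp$. On $\Psi_0$ the operator $X$ acts as $i\partial_r$ plus a real affine function of $\by$, which we remove by multiplying $\Psi_0$ by a quadratic phase. We obtain a normalized function $G(r,\by_\perp)$ on which $X=i\partial_r$, and
\[
V=\int|G(r)|\,|G(r+1)| .
\]
In this argument $\by_\perp$ is not written, and integrals without a differential run over $r$ and $\by_\perp$.

By (\ref{subg}) and the Fourier representation, for almost every $\by_\perp$ the function $G$ is entire in $r$ and bounded on horizontal strips. Also, for real $v$,
\begin{equation}\label{strip}
1\le\int|G(r+iv)|^2=\langle e^{2vX}\rangle\le e^{2\sigma^2v^2},
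\end{equation}
the lower bound being Jensen's inequality. Let $\varrho$ be the probability density proportional to $|G(r+i\pi/8)|^2$, and define for complex $\zeta$
\[
U(\zeta)=\int\varrho\,\ln\frac{|G(r+\zeta)|^2}{\varrho}.
\]
Jensen's inequality and (\ref{strip}) show that $U(\zeta)\le2\sigma^2({\rm Im}\,\zeta)^2$. In particular $U\le0$ on the real axis. They also show that $U(i\pi/8)\ge0$.

We now use Hirschman's form of the three lines theorem \cite{hirschman}. For a function $G$ that is analytic and bounded on the closed strip $0\le{\rm Im}\,\zeta\le\pi/4$, it states that
\[
\ln|G(r+i\pi/8)|\le\frac12\int\beta(x)\bigl[\ln|G(r+x)|+\ln|G(r+x+i\pi/4)|\bigr]dx,
\]
where $\beta(x)=(4/\pi)\,{\rm sech}\,4x$ is a probability density. We multiply by two, subtract $\ln\varrho$, and average with $\varrho$. The order of integration may be exchanged, since the positive parts of the logarithms are integrable by (\ref{strip}). The result is
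\begin{equation}\label{avg}
\int\beta(x)U(x)\,dx\ge2U(i\pi/8)-\int\beta(x)U(x+i\pi/4)\,dx\ge-\frac{\pi^2\sigma^2}{8}.
\end{equation}

On the other hand, $V=\int|G(r+x-\frac12)|\,|G(r+x+\frac12)|$ for every real $x$. One more use of Jensen's inequality gives
\[
\ln V\ge\tfrac12\bigl[U(x-\tfrac12)+U(x+\tfrac12)\bigr].
\]
We average this with $\beta$. The addition formula for $\cosh$ gives $\frac12[\beta(x+\frac12)+\beta(x-\frac12)]\le\beta(x)\cosh2$. Since $U\le0$ on the real axis, (\ref{avg}) yields
\[
\ln V\ge\cosh2\int\beta U\,dx\ge-\frac{\pi^2\cosh2}{8}\,\sigma^2\ge-5\sigma^2,
\]
which proves (\ref{general}).

\bigskip

Two examples show the role of $\mu$. In both we take $\Gamma=0$, a point source, and the triangular COW loop $D=v\min(t,T-t)$. Its height is $h=vT/2$ and its action is $S=2mh^2/T$. A single pointer acts at $T/2$. Then $Y_1-Y_2/2=Q+TP/4m$ up to a constant, and this variable differs by $h$ between the beams.

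In the first example the pointer is a complex Gaussian of the contractive type \cite{yuen}. We choose $Q+TP/4m$ and $P$ to be an uncorrelated pair of minimum uncertainty, with $\Var(Q+TP/4m)=\hbar T/(8m\sqrt{\mu^2-1})$. Then $\Var Q\,\Var P=\mu^2\hbar^2/4$, and (\ref{gauss}) gives $-\ln V\ge\sqrt{\mu^2-1}\,S/2\hbar$. So the order $\mu S/\hbar$ in (\ref{general}) is optimal. We do not claim that the factor 5 is.

In the second example the pointer is a long comb of narrow positive peaks, i.e., a grid state \cite{gkp}. Its spacing $\ell$ obeys $\ell^2=\pi\hbar T/2mM$ with $M$ an integer. The operator $\exp[2\pi i(Q+TP/4m)/\ell]$ is, up to a phase, the product of $e^{2\pi iQ/\ell}$ and a translation by $M\ell$. Both factors leave the comb almost unchanged, so $Y_1-Y_2/2$ is almost sharp modulo $\ell$. For $h=\ell/2$ the two beams give almost disjoint outcomes, and $V$ tends to zero as the comb is made longer and sharper. Yet $S=\pi\hbar/4M$ is as small as we please. Thus positivity of the weight cannot replace (\ref{tails}).

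\section{Constant Resolution.}

We return to the weight (\ref{weight}), with $\Gamma=0$, and now allow any initial state. Put $\tau^2=mT\Delta^2/4\hbar$, $t_k=k\epsilon$, and $u_k=u(t_k)$. The pointers have variance $\hbar\tau^2/2m\epsilon$, so that $\chi_w=\exp(-mJ_n[u]/4\hbar)$, with
\begin{equation}\label{Jn}
J_n[u]=\epsilon\sum_{k=1}^n\Bigl[\tau^2\Bigl(\frac{u_{k+1}-2u_k+u_{k-1}}{\epsilon^2}\Bigr)^2+\frac{(D(t_k)-u_k)^2}{\tau^2}\Bigr].
\end{equation}
For $u=0$ we recover (\ref{raw}) in the limit.

A point source, as used in \cite{cam1}, is the limit of a narrow real Gaussian. The factor $\chi_\psi$ then imposes $u(0)=0$. By (\ref{gauss}), its visibility is given by the minimum of $J_n$ under this condition.

For an arbitrary state, pure or mixed, we impose $u(0)=\dot u(0)=0$. Then $\chi_\psi=1$, and the corresponding minimum of $J_n$ gives a lower bound on $V$.

This lower bound is the infimum over states. Let $H(\mathbf a)$ be the minimum of $mJ_n/4\hbar$ at given $\mathbf a=(u(0),\dot u(0))$. It is a convex quadratic function, so $H(\mathbf a)\ge H(0)+\boldsymbol\gamma\cdot\mathbf a$ for some $\boldsymbol\gamma$. A pure Gaussian packet has $|\chi_\psi|=e^{-\mathbf a^T\Sigma\mathbf a/2}$, where $\Sigma$ can be any positive matrix of a fixed determinant. We choose $\Sigma\ge M\boldsymbol\gamma\boldsymbol\gamma^T$. Then (\ref{gauss}) gives $-\ln V\ge H(0)-1/2M$, and $M$ is arbitrary.

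Both minima are found with the discrete sine transform. Let $\omega_l=l\pi/T$ and $\Omega_l=(2/\epsilon)\sin(\omega_l\epsilon/2)$, and let $u_k=\sqrt{2/T}\sum_{l=1}^n\hat u_l\sin\omega_lt_k$, and similarly for $D$. Then
\[
J_n=\sum_l\bigl[\tau^2\Omega_l^4\hat u_l^2+(\hat D_l-\hat u_l)^2/\tau^2\bigr].
\]
Write $\nu_l=\tau\Omega_l$ and $b_l=\Omega_l\hat D_l$. The minimum lies at $\hat u_l=\hat D_l/(1+\nu_l^4)$, and equals $\sum_lb_l^2\nu_l^2/(1+\nu_l^4)$. The condition $\dot u(0)=0$ reads $\sum_l\Omega_l\gamma_l\hat u_l=0$, with $\gamma_l=\cos(\omega_l\epsilon/2)$. It raises the minimum by
\[
\Bigl[\sum_l\frac{\gamma_lb_l}{1+\nu_l^4}\Bigr]^2\Big/\sum_l\frac{\gamma_l^2\nu_l^2}{1+\nu_l^4}.
\]

As $n\to\infty$ every term converges. The tails are uniformly small, because $\Omega_l\ge2\omega_l/\pi$ and $\sum_lb_l^2\le\int\dot D^2dt$. In the continuous limit we thus have
\[
\nu_l=\frac{l\pi\tau}{T},\qquad b_l=\sqrt{\frac2T}\int_0^T\dot D\cos\omega_lt\,dt,\qquad\sum_{l\ge1}b_l^2=\frac{2S}{m},
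\]
and
\begin{gather}
V_{\rm point}=e^{-mJ_0/4\hbar},\qquad J_0=\sum_l\frac{b_l^2\nu_l^2}{1+\nu_l^4},\label{J0}\\
\inf_\psi V=e^{-mJ/4\hbar},\qquad J=J_0+\frac1{\alpha_0}\Bigl[\sum_l\frac{b_l}{1+\nu_l^4}\Bigr]^2,\qquad\alpha_0=\sum_l\frac{\nu_l^2}{1+\nu_l^4}.\label{J}
\end{gather}

Let us show that $J\le\sum_lb_l^2$. Put $\rho_l=1-\nu_l^2+\nu_l^4>0$ and $\alpha_1=\sum_l[\rho_l(1+\nu_l^4)]^{-1}$. The Schwarz inequality gives
\[
\Bigl[\sum_l\frac{b_l}{1+\nu_l^4}\Bigr]^2\le\alpha_1\sum_l\frac{b_l^2\rho_l}{1+\nu_l^4}=\alpha_1\Bigl(\sum_lb_l^2-J_0\Bigr).
\]
It therefore suffices to prove that $\alpha_1-\alpha_0=\sum_l(1-\nu_l^2)/\rho_l$ is not positive. Let $\theta=T/\tau$. For $\theta\le\pi$ no term is positive. For $\theta>\pi$ we use the integral, obtained by residues,
\[
\int_{-\infty}^\infty\frac{(1-\nu^2)e^{i\nu x}}{1-\nu^2+\nu^4}\,d\nu=\frac{2\pi}{\sqrt3}\,e^{-|x|/2}\sin\frac{\sqrt3|x|}{2}.
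\]
The Poisson summation formula then gives
\begin{equation}\label{poisson}
\bigl|1+2(\alpha_1-\alpha_0)\bigr|=\frac{4\theta}{\sqrt3}\Bigl|\sum_{k\ge1}e^{-k\theta}\sin\sqrt3k\theta\Bigr|\le\frac{4\theta}{\sqrt3(e^\theta-1)}<1,
\end{equation}
so $-1<\alpha_1-\alpha_0<0$. Consequently, for every initial state, every closed loop, and every error $\Delta$,
\begin{equation}\label{allpackets}
\boxed{\ V\ge\exp(-S/2\hbar).\ }
\end{equation}

The constant cannot be improved. For $b_l$ proportional to $1/\rho_l$, in units where $b_l=1/\rho_l$, we have $\sum_lb_l^2-J=\alpha_1(\alpha_0-\alpha_1)/\alpha_0<1$, while $\sum_lb_l^2\to\infty$ as $\theta\to\infty$. The factor of two between the exponents in (\ref{floor}) and (\ref{allpackets}) is the one that appears when the inequality $\|\dot u\|^2\le\|u\|\,\|\ddot u\|$ on the line is replaced by the Hardy--Littlewood inequality on the half--line \cite{hlp}.

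Now fix the loop and let $\Delta\to0$, that is, $\theta\to\infty$. Then $J_0\to0$ by dominated convergence. Also $\alpha_0$ grows like $\theta$, while for every $L$
\[
\Bigl|\sum_l\frac{b_l}{1+\nu_l^4}\Bigr|\le\sum_{l\le L}|b_l|+O(\sqrt\theta)\Bigl(\sum_{l>L}b_l^2\Bigr)^{1/2}.
\]
Hence $J\to0$, and $V\to1$ uniformly in the initial state, although $V_0\to0$. The back action of a very sharp measurement disturbs the trajectory so much that an output produced by one beam could equally well have come from the other.

This recovery does not require a perfect readout. Suppose that Gaussian noise added to the readings multiplies their error variance by $1/\eta$. The first term of (\ref{Jn}) is then divided by $\eta$, which amounts to replacing $\tau$ by $\tau\eta^{-1/4}$ and dividing $J$ by $\sqrt\eta$. So $V\ge\exp(-S/2\hbar\sqrt\eta)$, and again $V\to1$ as $\Delta\to0$.

Finally we obtain the gravitational phase for a point source. By (\ref{master}) and (\ref{local}), at a fixed output in the laboratory frame it is
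\[
\varphi_g=-\frac{mg}{\hbar}\int_0^Tf(D-u_*)\,dt,
\]
where $D-u_*$ has the sine coefficients $\hat D_l\nu_l^4/(1+\nu_l^4)$. For the triangular loop $b_l=\sqrt{8/T}\,v\sin(l\pi/2)/\omega_l$. The required sums are the imaginary parts, at $a=e^{i\pi/4}/\tau$, of
\[
\sum_{l\ {\rm odd}}\frac1{\omega_l^2+a^2}=\frac{T}{4a}\tanh\frac{aT}2,\qquad
\sum_{l\ {\rm odd}}\frac{\omega_l\sin(l\pi/2)}{\omega_l^2+a^2}=\frac T4\,{\rm sech}\frac{aT}2 .
\]
With $s=\sqrt{2\hbar T/m\Delta^2}$ and $f=1$ we find
\begin{gather}
V_{\rm point}=\exp\Bigl\{-\frac S{2\hbar}\,\frac{\sinh s-\sin s}{s(\cosh s+\cos s)}\Bigr\},\qquad V_0=\exp\Bigl\{-\frac{Ss^2}{12\hbar}\Bigr\},\label{tri1}\\
\varphi_g=-\frac{mgvT^2}{4\hbar}\;\frac{8\sinh(s/2)\sin(s/2)}{s^2(\cosh s+\cos s)} .\label{tri2}
\end{gather}
For small $s$ the two visibilities agree and $\varphi_g$ is the COW phase. For large $s$ the exponent of $V_{\rm point}$ falls as $1/s$, while $\varphi_g$ changes sign at $s=2\pi,4\pi,\dots$ and decays. The recovered fringes therefore do not give a better gravimeter, since the dependence on $g$ has moved into the output. If the output is referred to the freely falling frame, the whole COW phase remains, by (\ref{inter}).

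\section{Conclusions.}

We have obtained the interference term of a monitored COW experiment for any weight functional and any wave packet, and have found that the loss of visibility is limited by the action of the loop. The limit is exactly $e^{-S/4\hbar}$ for real Gaussian packets and devices. It persists as $e^{-5\mu S/\hbar}$ for non--Gaussian ones, and as $e^{-S/2\hbar}$ for all packets under the weight used in \cite{cam1}.

These bounds are most informative when the height of the loop is not much larger than $\sqrt{\hbar T/m}$. In that regime the beams cannot be described by classical trajectories, which is the situation that motivated \cite{cam1}. In the original neutron experiment $S/\hbar$ is of order $10^8$, and the return of the fringes would need $s$ larger than this, which is not realistic. We also note that a corridor with perfectly sharp edges is covered by (\ref{master}) but not by (\ref{general}), since its momentum distribution has no Gaussian tails.

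For a small loop, RPIF predicts that the sorted visibility passes through a minimum and then recovers as the error is reduced, and that the gravitational phase reverses its sign. Both effects follow from (\ref{tri1}) and (\ref{tri2}), and neither can be seen if the output is discarded.

\begin{thebibliography}{99}
\bibitem{cow} R. Colella, A. W. Overhauser, and S. A. Werner, Phys. Rev. Lett. {\bf 34}, 1472 (1975).
\bibitem{mensky} M. B. Mensky, {\it Continuous Quantum Measurements and Path Integrals} (IOP, Bristol, 1993); Phys. Usp. {\bf 41}, 923 (1998).
\bibitem{cam1} A. Camacho, Gravity--induced interference and continuous quantum measurements, arXiv:quant-ph/9905038.
\bibitem{cam2} A. Camacho, Measurement--induced interference in an inhomogeneous gravitational field, arXiv:quant-ph/9908013.
\bibitem{joos} E. Joos and H. D. Zeh, Z. Phys. B {\bf 59}, 223 (1985).
\bibitem{bbs} L. Braccini, S. Bose, and A. Serafini, Superpositions of quantum Gaussian processes, arXiv:2510.01156.
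\bibitem{eraser} M. O. Scully and K. Dr\"uhl, Phys. Rev. A {\bf 25}, 2208 (1982); B.-G. Englert and J. A. Bergou, Opt. Commun. {\bf 179}, 337 (2000).
\bibitem{undo} A. Frisk Kockum, L. Tornberg, and G. Johansson, arXiv:1202.2386; G. de Lange et al., arXiv:1311.5472.
\bibitem{bk} V. B. Braginsky and F. Ya. Khalili, {\it Quantum Measurement} (Cambridge University Press, 1992).
\bibitem{caves85} C. M. Caves, Phys. Rev. Lett. {\bf 54}, 2465 (1985).
\bibitem{vdm} F. Verstraete, A. C. Doherty, and H. Mabuchi, Sensitivity optimization in quantum parameter estimation, arXiv:quant-ph/0104116.
\bibitem{yuen} H. P. Yuen, Phys. Rev. Lett. {\bf 51}, 719 (1983).
\bibitem{khalili} F. Ya. Khalili, Sensitivity limits of non--stationary quantum sensors, arXiv:2605.03559.
\bibitem{tn} M. Tsang and R. Nair, Fundamental quantum limits to waveform detection, arXiv:1204.3697.
\bibitem{cm} C. M. Caves, Phys. Rev. D {\bf 33}, 1643 (1986); C. M. Caves and G. J. Milburn, Phys. Rev. A {\bf 36}, 5543 (1987).
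\bibitem{storey} P. Storey and C. Cohen--Tannoudji, J. Phys. II France {\bf 4}, 1999 (1994).
\bibitem{hirschman} I. I. Hirschman, J. Analyse Math. {\bf 2}, 209 (1953); E. M. Stein and G. Weiss, {\it Introduction to Fourier Analysis on Euclidean Spaces} (Princeton University Press, 1971), Chapter V, Section 4.
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A {\bf 64}, 012310 (2001). For their use as displacement sensors see K. Duivenvoorden, B. M. Terhal, and D. Weigand, Phys. Rev. A {\bf 95}, 012305 (2017).
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, {\it Inequalities} (Cambridge University Press, 1952), Chapter VII.
\end{thebibliography}
\end{document}
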